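# Singular MASAs in ultraproduct II$_1$ factors without the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every ultraproduct II$_1$ factor $M=\Pi_\omega M_n$ of separable finite factors has singular abelian rank $\mathrm r(M)=2^{\mathfrak c}$. Hiatt and Popa obtained this under the assumptions $\mathfrak c=\aleph_1$ and $2^{\mathfrak c}=\aleph_2$, for all U-factors of cardinality $\mathfrak c$. We show that in that generality the second assumption is unnecessary, while the first cannot be dropped: the statement is independent of ZFC. For this we construct, in ZFC, II$_1$ factors, and even U-factors, with no singular MASA.

## 0. Introduction

A maximal abelian $^*$-subalgebra (MASA) of a II$_1$ factor $M$ is *singular* when it contains all the unitaries that normalize it ([D54]). Every separable II$_1$ factor has such MASAs ([P81]). The *singular abelian rank* $\mathrm r(M)$, introduced in [BDIP23], measures how many of them are mutually disjoint. It was observed there that $\mathrm r(M)=\mathfrak c$ and $\mathrm r(M^\omega)\geq\mathfrak c$ when $M$ is separable.

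Hiatt and Popa [HP24] studied the rank of *U-factors*. These are the II$_1$ factors in which every separable abelian von Neumann subalgebra $D$ satisfies $(D'\cap M)'\cap M=D$, and they include all ultraproduct II$_1$ factors. Theorem 2.1 of [HP24] states that, under the continuum hypothesis (CH), a U-factor of cardinality $\mathfrak c$ has $\mathrm r(M)>\mathfrak c$, and that $\mathrm r(M)=2^{\mathfrak c}$ if in addition $2^{\mathfrak c}=\aleph_2$. (Their introduction mentions the bound $2^{\mathfrak c}$ under CH alone, but their proof gives $\mathrm r(M)>\mathfrak c$.) We know of no later improvement.

We prove here that $\mathrm r(\Pi_\omega M_n)=2^{\mathfrak c}$ with no set-theoretic hypothesis, for any separable finite factors $M_n$ with $\dim M_n\to\infty$ (Corollary 2.3). More generally, $\mathrm r(M)=2^{|M|}$ whenever $M$ contains $|M|$ mutually commuting copies of $\mathbb M_2(\mathbb C)$ (Theorem 2.2). If the $M_n$ are II$_1$ factors, the $2^{\mathfrak c}$ disjoint MASAs can even be taken maximal amenable (Theorem 4.1).

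For arbitrary U-factors of cardinality $\mathfrak c$, we show that CH alone gives $\mathrm r(M)=2^{\mathfrak c}$ (Theorem 2.4). In the other direction, we construct in ZFC:

- a U-factor of cardinality $2^{\aleph_1}$ with no singular MASA (Theorem 3.5);
- a U-factor of cardinality $\mathfrak c$ and rank exactly $2^{\aleph_1}$ (Theorem 3.6).

Consequently the theorem of Hiatt and Popa, with CH deleted, is independent of ZFC, and under Martin's axiom it is equivalent to CH (Corollary 3.7). The construction also gives a II$_1$ factor of cardinality $\mathfrak c$ whose MASAs are all separable and non-singular. So the existence theorem of [P81] fails without separability. We are not aware of an earlier example of this.

As in [HP24], we build singular MASAs by a transfinite induction that eliminates potential normalizers one at a time. Without CH the intermediate algebras are non-separable, and the bicommutant property no longer applies to them. We use instead a large reserve of commuting matrix algebras, only finitely many of which are spent at each step. This is modelled on Kunen's use of independent families to construct ultrafilters ([Ku72]). For a ZFC construction of $2^{\mathfrak c}$ MASAs in the Calkin algebra, see [Ko25].

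The counterexamples are transfinite towers of amalgamated free products, controlled by [IPP05]. Related towers were used in [GKPT24], following [CIK23], to obtain U-factors that are not ultraproducts. The new point is a bound on the size of all MASAs in such a tower (Proposition 3.4).

## 1. Some facts about MASAs and disjointness

All von Neumann algebras are tracial. We write $|N|$ for the cardinality of $N$, and $\mathrm d(N)$ for the Hilbert dimension of $L^2N$, which does not depend on the trace. For a II$_1$ factor, $|M|=|\mathcal U(M)|\geq\mathfrak c$. A *symmetry* is a self-adjoint unitary.

**1.1. Intertwining and rank.** We use the following results, in the form given in Section 2 of [BDIP23]. Let $A\subset pNp$ and $B\subset qNq$ be von Neumann subalgebras.

By [P03], $A\not\prec_N B$ if and only if there is a net $a_i\in\mathcal U(A)$ with $\|E_B(y^*a_ix)\|_2\to0$ for all $x,y\in pNq$. If $A\prec_N B$, then a non-zero corner of $A$ embeds into $B$.

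Suppose that $A,B$ are MASAs in their corners. By Theorem A.1 of [P01], $A\prec_NB$ if and only if there is a partial isometry $v\neq0$ with $v^*v\in A$, $vv^*\in B$ and $vAv^*=Bvv^*$. If there is none, $A$ and $B$ are *disjoint*.

Let $\mathcal V(N)$ be the set of non-zero partial isometries $v\in N$ with $v^*v\perp vv^*$. A MASA $A\subset N$ is singular if and only if no $v\in\mathcal V(N)$ satisfies
$$v^*v,\ vv^*\in A,\qquad vAv^*\subset A.\tag{1.1}$$
Equivalently, $Ae$ and $Af$ are disjoint for all non-zero orthogonal projections $e,f\in A$.

The rank of a II$_1$ factor $M$ is $\mathrm r(M)=\sum_i\tau(1_{A_i})$, where $\{A_i\}$ is any maximal family of mutually disjoint singular MASAs in corners of $M$. An infinite sum is regarded as a cardinal. Clearly $\mathrm r(M)\leq2^{|M|}$.

**1.2. Amalgamated free products and limits.** We need three further facts.

(a) (Theorem 1.1 of [IPP05].) Let $\tilde N=N*_DC$, and let $B\subset qNq$ satisfy $B\not\prec_ND$. Then the normalizer of $B$ in $q\tilde Nq$ lies in $N$. In particular, $B'\cap q\tilde Nq\subset N$.

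(b) If $D\subset X\subset P$, then $P*_DC=P*_X(X*_DC)$ canonically.

(c) Let $N$ be generated by an increasing family of subalgebras $N_s$. If $A$ is a MASA, respectively a singular MASA, in every $pN_sp$, then it is one in $pNp$.

To see (c), note that if $x\in A'\cap pNp$, then $E_{N_s}(x)\in A$ for all $s$, so $x\in A$. If $v\in\mathcal V(pNp)$ satisfies (1.1), then $E_{N_s}(v)\neq0$ for some $s$, and this element intertwines $Av^*v$ into $Avv^*$ inside $N_s$.

**1.3. Lemma.** *Let $(A_f)_{f\in F}$ be MASAs in a II$_1$ factor $M$, with $|F|>|M|$. Assume that whenever $f\neq g$ there are anticommuting symmetries $a\in A_f$ and $b\in A_g$. Then $|F|$ of these MASAs are mutually disjoint.*

*Proof.* Suppose that $g\neq h$ and $A_gq=A_hq$ for a projection $q\in A_g\cap A_h$. Take anticommuting symmetries $a\in A_g$ and $b\in A_h$. Then $aq$ and $bq$ both commute and anticommute, so $q=0$.

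Hence, given $f$ and a partial isometry $v\neq0$, at most one $g$ satisfies $vv^*\in A_g$ and $vA_fv^*=A_gvv^*$. So each $A_f$ is disjoint from all but at most $|M|$ of the others. If $F_0\subset F$ indexes a maximal disjoint subfamily, then $|F|\leq|F_0|\cdot|M|$, and so $|F_0|=|F|$. $\square$

## 2. Constructing $2^{\mathfrak c}$ disjoint singular MASAs

Let $M$ be a II$_1$ factor. A *pair* $(B,\mathcal R)$ consists of an abelian von Neumann subalgebra $B\subset M$ and a set $\mathcal R$, possibly empty, of mutually commuting von Neumann subalgebras of $B'\cap M$. A *finite extension* of it is a pair $(B_1,\mathcal R_1)$ such that $B_1$ is generated by $B$ and finitely many elements, and $\mathcal R_1$ is a cofinite subset of $\mathcal R$.

We say that $B$ *decides* $x=x^*\in M$ if either $x\in B$ or $x$ does not commute with $B$. We say that $B$ *excludes* $v\in\mathcal V(M)$ if no abelian von Neumann algebra $A$ with $B\subset A\subset M$ satisfies (1.1). Both properties pass to larger abelian algebras. An abelian algebra that decides every $x$ and excludes every $v$ is a singular MASA.

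**2.1. Lemma.** *Let $(B,\mathcal R)$ be a pair.*

*(a) Every $x=x^*\in M$ is decided by some finite extension.*

*(b) Let $v\in\mathcal V(M)$, and assume that $B$ decides $p=v^*v$ and $q=vv^*$. Assume also that there are anticommuting symmetries $a,b\in M$ commuting with $B$ and with all members of $\mathcal R$. Then some finite extension excludes $v$.*

*Proof.* (a) If $x$ commutes with $B$ and with all members of $\mathcal R$, adjoin $x$ to $B$. If it does not commute with $B$, do nothing. Otherwise, $x$ fails to commute with a self-adjoint element $h$ of some $N\in\mathcal R$. Then take $(B\vee\{h\},\mathcal R\setminus\{N\})$.

(b) If $p\notin B$ or $q\notin B$, then $B$ already excludes $v$. So assume $p,q\in B$, and put $c=vbv^*\in qMq$.

Suppose first that $c$ commutes with $B$ and with all members of $\mathcal R$. The element $ap$ does too, and it commutes with $c$ because $pq=0$. So $(B\vee\{ap,c\},\mathcal R)$ is a finite extension. A larger abelian algebra satisfying (1.1) would contain both $c=vbv^*$ and $v(ap)v^*=vav^*$. This is impossible, as these are anticommuting symmetries of $qMq$.

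Suppose now that $c$ fails to commute with a self-adjoint element $h$ lying in $B$ or in some $N\in\mathcal R$. Put $B_1=B\vee\{b,h\}$, and in the latter case remove $N$ from $\mathcal R$. This is a finite extension. An abelian algebra containing $B_1$ and satisfying (1.1) would contain both $h$ and $vbv^*=c$, which is again impossible. $\square$

**2.2. Theorem.** *Let $M$ be a II$_1$ factor and $\kappa=|M|$. If $M$ contains $\kappa$ mutually commuting unital copies of $\mathbb M_2(\mathbb C)$, then it contains $2^\kappa$ mutually disjoint singular MASAs. Thus $\mathrm r(M)=2^\kappa$.*

*Proof.* Split the copies into two families $\{K_i\}_{i<\kappa}$ and $\mathcal R_0$, both of size $\kappa$. Choose anticommuting symmetries $a_i^0,a_i^1\in K_i$. Let $(x_\xi)_{\xi<\kappa}$ list the self-adjoint elements of $M$, and let $(v_\xi)_{\xi<\kappa}$ list $\mathcal V(M)$.

Fix $f\in\{0,1\}^\kappa$, and let $B_0$ be generated by the elements $a_i^{f(i)}$, $i<\kappa$. We define pairs $(B_\xi,\mathcal R_\xi)$ for $\xi\leq\kappa$, each $(B_{\xi+1},\mathcal R_{\xi+1})$ being a finite extension of $(B_\xi,\mathcal R_\xi)$. At a limit ordinal, we take the von Neumann algebra generated by the earlier $B$'s and the intersection of the earlier $\mathcal R$'s. For $\xi<\kappa$ we then have
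$$|\mathcal R_0\setminus\mathcal R_\xi|\leq|\xi|+\aleph_0<\kappa,$$
so $\mathcal R_\xi$ is infinite.

Given $(B_\xi,\mathcal R_\xi)$, first use 2.1(a) to decide $x_\xi$, $v_\xi^*v_\xi$ and $v_\xi v_\xi^*$. Next remove one more copy of $\mathbb M_2(\mathbb C)$ from the reserve. It contains anticommuting symmetries that commute with the current abelian algebra and with the remaining reserve. So 2.1(b) gives a finite extension $(B_{\xi+1},\mathcal R_{\xi+1})$ that excludes $v_\xi$.

Thus $A_f=B_\kappa$ is a singular MASA containing every $a_i^{f(i)}$. Lemma 1.3 applies to the family $(A_f)$, since $2^\kappa>|M|$. $\square$

**2.3. Corollary.** *Let $M_n$ be finite factors with $\dim M_n\to\infty$ and $|M_n|\leq\mathfrak c$ (for instance, separable ones). Let $\omega$ be a free ultrafilter on $\mathbb N$. Then $\mathrm r(\Pi_\omega M_n)=2^{\mathfrak c}$.*

*Proof.* The factor $M=\Pi_\omega M_n$ has cardinality $\mathfrak c^{\aleph_0}=\mathfrak c$.

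There are integers $k_n\to\infty$ and projections $e_n\in M_n$ with $\tau(e_n)\to1$ such that $e_nM_ne_n$ contains $\mathbb M_2(\mathbb C)^{\otimes k_n}$ unitally. If $M_n$ is of type II$_1$, take $k_n=n$ and $e_n=1$. If $M_n=\mathbb M_m(\mathbb C)$, take $k_n=\lfloor\frac12\log_2m\rfloor$ and $e_n$ of rank $2^{k_n}\lfloor m/2^{k_n}\rfloor$.

Number the tensor factors $0,\dots,k_n-1$. For $s\in[0,1)$, let $K_s\subset M$ be the ultraproduct of the factors numbered $\lfloor sk_n\rfloor$. This is a unital copy of $\mathbb M_2(\mathbb C)$. If $s\neq s'$, then $\lfloor sk_n\rfloor\neq\lfloor s'k_n\rfloor$ for large $n$, so $K_s$ and $K_{s'}$ commute. Theorem 2.2 now applies. $\square$

In a U-factor all MASAs are purely non-separable (Proposition 1.4(c) of [HP24]). So the sans-rank $\mathrm r_{\rm ns}$ of these ultraproducts, in the sense of [BDIP23], is also $2^{\mathfrak c}$.

**2.4. Theorem.** *Assume CH. Let $M$ be a II$_1$ factor with $|M|=\mathfrak c$, in which the relative commutant of every separable abelian subalgebra contains a unital copy of $\mathbb M_2(\mathbb C)$. Then $\mathrm r(M)=2^{\mathfrak c}$. In particular, this holds for every U-factor of cardinality $\mathfrak c$.*

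*Proof.* List the self-adjoint elements and $\mathcal V(M)$ as $(x_\xi)_{\xi<\omega_1}$ and $(v_\xi)_{\xi<\omega_1}$. We attach a separable abelian algebra $B_s$ to each $0$–$1$ sequence $s$ of countable ordinal length. We start from $\mathbb C$, and at limit lengths we take the algebra generated by the predecessors.

Let $s$ have length $\xi$. Lemma 2.1, with $\mathcal R=\emptyset$, gives a separable abelian $B\supset B_s$ that decides $x_\xi$ and excludes $v_\xi$. The symmetries needed in 2.1(b) exist by hypothesis. Now choose anticommuting symmetries $a^0,a^1\in B'\cap M$, and put $B_{s^\frown i}=B\vee\{a^i\}$ for $i=0,1$.

Each branch $f\in\{0,1\}^{\omega_1}$ generates a singular MASA. Lemma 1.3 applies to these $2^{\aleph_1}=2^{\mathfrak c}$ MASAs.

Finally, U-factors satisfy the hypothesis on commutants by Proposition 1.4(b) of [HP24]. $\square$

## 3. Constructing U-factors with few singular MASAs

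Fix an infinite cardinal $\kappa$. Call an abelian algebra $A$ *small* if $\mathrm d(A)<\kappa$, and *large* if none of its non-zero corners is small. For $\kappa=\aleph_1$ these terms mean separable and purely non-separable. For $\kappa=\aleph_0$ they mean finite dimensional and diffuse. By 1.1, a large algebra never intertwines into a small one.

Put $L_\kappa=L^\infty(\{0,1\}^\kappa)$. By Maharam's theorem ([M42]), a large algebra $A$ contains a unital copy of $L_\kappa$. If moreover $\mathrm d(A)=\kappa$, then $A$ with its normalized trace is isomorphic to $L_\kappa$. In that case $A$ has a free trace preserving action of $\mathbb Z/2$, obtained by flipping one coordinate. Note also that an abelian algebra with a large unital subalgebra is large.

The first lemma lets us add a normalizer to a singular MASA while keeping it maximal abelian. Its proof begins with the weak asymptotic homomorphism property of singular MASAs ([SSWW07]), which we reprove because our algebras are not separable.

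**3.1. Lemma.** *Let $A\subset N$ be a singular MASA, and let $C=A\rtimes_\sigma\mathbb Z/2$ for a free trace preserving action $\sigma$. Then $A$ is a MASA in $N*_AC$.*

*Proof.* We first find a net $a_i\in\mathcal U(A)$ such that
$$\|E_A(y^*a_ix)\|_2\to0\quad\text{for all }x,y\in N\ominus A.\tag{3.1}$$
Let $F$ be a finite subset of the unit ball of $N\ominus A$, and let $\varepsilon>0$. As $A$ is a MASA, there is a partition of unity $e_1,\dots,e_n\in A$ with $\|\sum_ke_kxe_k\|_2<\varepsilon$ for all $x\in F$. Put $x^\circ=\sum_ke_kx(1-e_k)$, so that $\|x-x^\circ\|_2<\varepsilon$ and $\|x^\circ\|\leq2$. For $a=\sum_kb_k$ with $b_k\in\mathcal U(Ae_k)$, we have
$$E_A\big((y^\circ)^*ax^\circ\big)=\sum_kE_A\big((1-e_k)y^*b_kx(1-e_k)\big).$$
By singularity, $Ae_k\not\prec_NA(1-e_k)$. So we can choose $b_k$ making the $k$-th term less than $\varepsilon/n$ in $\|\cdot\|_2$, for all $x,y\in F$. Then $\|E_A(y^*ax)\|_2<4\varepsilon$. This proves (3.1).

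Let $u\in C$ be the symmetry implementing $\sigma$. Let $\mathcal K$ be the closed span of the reduced words whose first letter lies in $N\ominus A$. We have an orthogonal decomposition into $A$-bimodules,
$$L^2(N*_AC)=L^2C\oplus\mathcal K\oplus u\mathcal K.$$
Let $x\xi'$ and $y\eta'$ be reduced words with first letters $x,y\in N\ominus A$. For $a,b\in\mathcal U(A)$, freeness gives
$$\langle ax\xi'b,y\eta'\rangle=\tau\big(\eta'^*E_A(y^*ax)\xi'b\big).$$
By (3.1) and density, $\langle a_i\xi b_i,\eta\rangle\to0$ for all $\xi,\eta\in\mathcal K$ and any choice of $b_i\in\mathcal U(A)$.

Suppose that $z=z_0+\xi+u\eta$ commutes with $A$, where $z_0\in C$ and $\xi,\eta\in\mathcal K$. Then $a_i\xi a_i^*=\xi$ and $a_i\eta\,\sigma(a_i)^*=\eta$, so $\xi=\eta=0$. Thus $z\in A'\cap C$, which equals $A$ because $\sigma$ is free. $\square$

**3.2. Lemma.** *Let $\tilde N=N*_DC$, where $D=A\oplus D_0$ is abelian, $D_0$ is small, and $A$ is either zero or a MASA in a corner of $\tilde N$. Then every large MASA $B\subset qNq$ is a MASA in $q\tilde Nq$.*

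*Proof.* Let $q_0$ be the supremum of the projections $e\in B$ for which $Be$ is a MASA in $e\tilde Ne$. Then $q_0$ itself has this property. Suppose that $e=q-q_0\neq0$.

If $Be\not\prec_ND$, then $Be$ is a MASA in $e\tilde Ne$ by 1.2(a), a contradiction. So $Be\prec_ND$. Since $Be$ is large and $D_0$ is small, it follows that $Be\prec_NA$. Both algebras are MASAs in corners of $N$, so a non-zero corner $Be_0$ of $Be$ is conjugate to a corner of $A$. Then $Be_0$ is a MASA in $e_0\tilde Ne_0$, again a contradiction. $\square$

**3.3. Definition.** A *$\kappa$-tower* is an increasing family of tracial von Neumann algebras $(M_t)_{t\leq\delta}$, indexed by ordinals, with the following properties. We have $M_0=L_\kappa$. At a limit ordinal, $M_t$ is the tracial inductive limit of its predecessors. At a successor, $M_{t+1}=M_t*_{D_t}C_t$, and the step is of one of two types.

(I) $D_t$ is a small unital abelian subalgebra of $M_t$, and $C_t=D_t\overline\otimes L\mathbb Z$. We write $u_t$ for the generator of $L\mathbb Z$.

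(II) $D_t=A_t\oplus\mathbb C(1-p_t)$, where $A_t$ is a large singular MASA of $p_tM_tp_t$ with $\mathrm d(A_t)=\kappa$. Here $C_t=(A_t\rtimes\mathbb Z/2)\oplus\mathbb C(1-p_t)$, for a free trace preserving action.

We put $M=M_\delta$. The tower is *complete* if, for every small unital abelian $D\subset M$ and every $x\in M$, there is a step $t$ of type I with $D_t=D$ and $x\in M_t$.

In a step of type I, the words $xu_t$ and $u_tx$ are orthogonal for every $x\in M_t\ominus D_t$. Therefore
$$\{u_t\}'\cap M_t=D_t.\tag{3.2}$$

**3.4. Proposition.** *Let $(M_t)_{t\leq\delta}$ be a $\kappa$-tower.*

*(a) Every large MASA $B\subset qM_tq$ is a MASA in $qMq$.*

*(b) Every large MASA $B\subset qMq$ has $\mathrm d(B)=\kappa$.*

*(c) If the tower is complete, then $M$ is a II$_1$ factor, and every MASA $B$ in a corner of $M$ is large with $\mathrm d(B)=\kappa$. If moreover $\kappa$ is uncountable, then $M$ is a U-factor.*

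*Proof.* (a) In a step $s$ of type II, we have
$$p_sM_{s+1}p_s=(p_sM_sp_s)*_{A_s}(A_s\rtimes\mathbb Z/2).$$
So $A_s$ is a MASA in this corner, by Lemma 3.1. Hence Lemma 3.2 applies to every step of the tower. The claim follows by induction, using 1.2(c) at limits.

(b) The idea is to reorder the steps of the tower so that (a) extends to many subalgebras of dimension $\kappa$, and then to find one of these in which $B$ is already maximal.

For $S\subset[0,\delta)$, let $M(S)$ be generated by $M_0$ and the algebras $C_s$, $s\in S$. Thus $M_t=M([0,t))$, and each element of $M_t$ lies in $M(S)$ for some countable $S\subset[0,t)$. We can therefore choose $T_t\subset[0,t)$ with $|T_t|\leq\kappa$ and $D_t\subset M(T_t)$. Call $S$ *closed* if $T_s\subset S$ for all $s\in S$. Any $\kappa$ elements of $M$ lie in $M(S)$ for some closed $S$ with $|S|\leq\kappa$, and then $\mathrm d(M(S))\leq\kappa$.

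*Step 1. If $S$ is closed, $[0,t)\subset S$ and $t\notin S$, then $M(S\cup\{t\})=M(S)*_{D_t}C_t$.*

We show by induction on $\xi>t$ that $C_t$ is free from $X_\xi=M(S\cap[0,\xi))$ over $D_t$. For $\xi=t+1$ this holds because $X_{t+1}=M_t$. It passes to limit ordinals, and from $\xi$ to $\xi+1$ when $\xi\notin S$.

Let $\xi\in S$ and put $X=X_\xi$. Then $D_\xi\subset X$, because $S$ is closed. The algebra $X\vee C_t=X*_{D_t}C_t$ lies in $M_\xi$, so it is free from $C_\xi$ over $D_\xi$. In particular $X_{\xi+1}=X*_{D_\xi}C_\xi$. Applying 1.2(b) twice gives
$$X_{\xi+1}\vee C_t=(X*_{D_t}C_t)*_{D_\xi}C_\xi=(X*_{D_t}C_t)*_XX_{\xi+1}=X_{\xi+1}*_{D_t}C_t.$$
This completes the induction.

*Step 2. If $S$ is closed, then every large MASA in $qM(S)q$ is a MASA in $qMq$.*

The algebras $N_t=M(S\cup[0,t))$ form a continuous chain from $M(S)$ to $M$. If $t\in S$, then $N_{t+1}=N_t$. Otherwise $N_{t+1}=N_t*_{D_t}C_t$, by Step 1 applied to the closed set $S\cup[0,t)$.

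If $t$ is of type II, then $A_t$ is a MASA in $p_tMp_t$ by (a), hence also in $p_tN_{t+1}p_t$. So Lemma 3.2 applies to every non-trivial step of the chain, and we conclude as in (a).

*Step 3.* Let $B\subset qMq$ be a large MASA. For $x\in qMq$, the element $E_B(x)$ is a $\|\cdot\|_2$-limit of a sequence of sums $\sum_ke_kxe_k$ over finite partitions of $q$ in $B$. These partitions and $E_B(x)$ generate a separable subalgebra $B_x\subset B$. For any von Neumann algebra $B_1$ with $B_x\subset B_1\subset B$, we then have
$$E_{B_1'\cap qMq}(x)=E_B(x)\in B_1.\tag{3.3}$$

Choose closed sets $S_0\subset S_1\subset\cdots$ of size at most $\kappa$, as follows. Let $M(S_0)$ contain a unital copy of $L_\kappa$ lying in $B$. Given $S_n$, take a $\|\cdot\|_2$-dense set $Y_n\subset qM(S_n)q$ of size at most $\kappa$. Let $M(S_{n+1})$ contain $B_x$ for all $x\in Y_n$.

Put $S=\bigcup_nS_n$ and $B_1=B\cap M(S)$. Then (3.3) holds for $x\in\bigcup_nY_n$, hence for all $x\in qM(S)q$. So $B_1$ is a MASA in $qM(S)q$, and it is large. By Step 2 it is a MASA in $qMq$. Therefore $B=B_1\subset M(S)$, and $\mathrm d(B)=\kappa$.

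(c) By (3.2) and completeness, $(D'\cap M)'\cap M=D$ for every small unital abelian $D$. Taking $D=\mathbb C$ shows that $M$ is a factor. It is infinite dimensional, hence of type II$_1$. If $\kappa$ is uncountable, then separable algebras are small, so $M$ is a U-factor.

Suppose that a MASA $B$ in a corner of $M$ has a small corner $Be\neq0$. Take a step $t$ of type I with $D_t=Be\oplus\mathbb C(1-e)$. Then $u_te\in eMe$ commutes with $Be$ and does not belong to it, a contradiction. So $B$ is large, and (b) applies. $\square$

**3.5. Theorem.** *For every infinite cardinal $\kappa$ and every $\rho\in[0,1]$, there is a II$_1$ factor $M$ with $|M|=2^\kappa$ and $\mathrm r(M)=\rho$, in which every MASA $B$ has $\mathrm d(B)=\kappa$. If $\kappa$ is uncountable, then $M$ is a U-factor.*

*In particular, there is a U-factor of cardinality $2^{\aleph_1}$ with no singular MASA. There is also a II$_1$ factor of cardinality $\mathfrak c$ whose MASAs are all separable and non-singular.*

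*Proof.* Put $\lambda=2^\kappa$. Fix a projection $e\in M_0=L_\kappa$ of trace $\rho$, and let $A^0=M_0e$. Conditions involving $A^0$ are vacuous if $\rho=0$.

We build a $\kappa$-tower consisting of $\kappa^+$ consecutive blocks, each of length $\lambda$. Write $M^{(\alpha)}$ for the algebra at the start of block $\alpha$. Every algebra in the tower is generated by at most $\lambda$ elements, and so has cardinality at most $\lambda^{\aleph_0}=\lambda$. Hence $M^{(\alpha)}$ has at most $\lambda^\kappa=\lambda$ abelian von Neumann subalgebras $A$, unital or not, with $\mathrm d(A)\leq\kappa$.

In block $\alpha$ we run through all these subalgebras, allowing repetitions. When $A$ is reached, at step $t$, we proceed as follows.

- If $A$ is small and unital, we make a step of type I with $D_t=A$.
- If $A$ is a large singular MASA in a corner of $M_t$, disjoint from $A^0$ in $M_t$, we make a step of type II with $A_t=A$.
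- Otherwise, we make a step of type I with $D_t=\mathbb C$.

Each step enlarges the algebra, so $|M|=\lambda$. As $\kappa^+$ is regular, any $\kappa$ elements of $M$ lie in some $M^{(\alpha)}$ with $\alpha<\kappa^+$. So the tower is complete, and 3.4(c) gives every assertion except the value of the rank.

We claim that $A^0$ is a singular MASA in $eM_te$ for all $t$. This is trivial for $t=0$, and it passes to limits by 1.2(c). By construction $A^0\not\prec_{M_t}D_t$, so it passes to successors by 1.2(a).

Suppose that $A$ is a singular MASA in a corner of $M$, disjoint from $A^0$. By 3.4(c), $A$ is large and $\mathrm d(A)=\kappa$. So $A$ lies in some $M^{(\alpha)}$, and is reached at some step $t$. It is then a singular MASA in a corner of $M_t$, disjoint from $A^0$ in $M_t$. Hence step $t$ adds a unitary of that corner which normalizes $A$ and is not in $A$. This is a contradiction.

Thus $\{A^0\}$, or the empty family if $\rho=0$, is a maximal family as in 1.1. It follows that $\mathrm r(M)=\rho$. $\square$

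**3.6. Theorem.** *There is a U-factor $M$ with $|M|=\mathfrak c$ and $\mathrm r(M)=2^{\aleph_1}$.*

*Proof.* Take $\kappa=\aleph_1$. We build a tower with $\omega_1$ blocks of length $\mathfrak c$, using only steps of type I. In block $\alpha$, every separable unital abelian subalgebra of $M^{(\alpha)}$ is used at least twice as $D_t$. This is possible because all the algebras have cardinality $\mathfrak c$, and so have at most $\mathfrak c$ separable subalgebras.

We have $M=\bigcup_{\alpha<\omega_1}M^{(\alpha)}$, and the tower is complete. By 3.4(c), $M$ is a U-factor, and each MASA in a corner of $M$ is generated by $\aleph_1$ elements. So $\mathrm r(M)\leq\mathfrak c^{\aleph_1}=2^{\aleph_1}$.

For the converse, let $f\in\{0,1\}^{\omega_1}$. We define an increasing family of separable abelian algebras $B^f_\alpha\subset M^{(\alpha)}$, continuous at limits, with $B^f_0=\mathbb C$. Let $t(f,\alpha)$ be the first or the second step of block $\alpha$ with $D_t=B^f_\alpha$, according to the value of $f(\alpha)$. Put $B^f_{\alpha+1}=C_{t(f,\alpha)}$ and $B^f=\bigcup_\alpha B^f_\alpha$.

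By (3.2), $(B^f)'\cap M^{(\alpha)}=B^f_\alpha$. So $B^f$ is a MASA, and $B^f\cap M^{(\alpha)}=B^f_\alpha$. If $f$ and $g$ first differ at $\beta$, then $u_{t(f,\beta)}$ and $u_{t(g,\beta)}$ do not commute, again by (3.2). For $\alpha>\beta$ this gives $B^f_\alpha\neq B^g_\alpha$, and hence $t(f,\alpha)\neq t(g,\alpha)$.

We show that the $B^f$ are singular and mutually disjoint. If not, there is a partial isometry $v\neq0$ with
$$p=v^*v\in B^f,\qquad q=vv^*\in B^g,\qquad vB^fv^*=B^gq,$$
where either $f\neq g$, or $f=g$ and $pq=0$. Choose $\alpha$ with $v\in M^{(\alpha)}$, and beyond the first difference of $f$ and $g$ if there is one. Put $s=t(f,\alpha)$ and $t=t(g,\alpha)$. By symmetry we may assume $s\leq t$. The element $y=vu_sv^*$ satisfies $y^*y=q\neq0$, and it lies in $B^g\cap M^{(\alpha+1)}=C_t$.

If $s<t$, then $y\in M_t\cap C_t=D_t\subset M^{(\alpha)}$. But $E_{M^{(\alpha)}}(y)=vE_{M^{(\alpha)}}(u_s)v^*=0$, a contradiction.

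If $s=t$, then $f=g$, and $p,q$ are orthogonal projections in $D_t$. So $E_{D_t}(v)=0$, and $y$ is a reduced word of length three in $M_t*_{D_t}C_t$. It is therefore orthogonal to $C_t$, again a contradiction. $\square$

**3.7. Corollary.** *Consider the following statements.*

*(i) Every U-factor of cardinality $\mathfrak c$ has rank $2^{\mathfrak c}$.*

*(ii) Every U-factor of cardinality $\mathfrak c$ has rank greater than $\mathfrak c$.*

*(iii) Every U-factor of cardinality $\mathfrak c$ has a singular MASA.*

*All three follow from CH, and all three fail if $2^{\aleph_1}=\mathfrak c$. So they are independent of ZFC, and under Martin's axiom each is equivalent to CH. Moreover, (i) implies $2^{\aleph_1}=2^{\mathfrak c}$.*

*Proof.* Under CH, the proof of Theorem 2.4 gives all three. If $2^{\aleph_1}=\mathfrak c$, then Theorem 3.5 with $\kappa=\aleph_1$ and $\rho=0$ refutes them. CH is relatively consistent with ZFC. So is Martin's axiom with the negation of CH, and this implies $2^{\aleph_1}=\mathfrak c$ (see [J03]). The last assertion follows from Theorem 3.6. $\square$

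## 4. Further considerations

Section 3.3 of [HP24] introduces the maximal amenable abelian rank $\mathrm r_{\rm ma}$, and notes that it is at least $\mathfrak c$ for ultraproducts of separable II$_1$ factors. The method of Section 2 gives its exact value.

**4.1. Theorem.** *Let $M=\Pi_\omega M_n$, where the $M_n$ are separable II$_1$ factors. Then $M$ contains $2^{\mathfrak c}$ mutually disjoint MASAs that are maximal amenable, and $\mathrm r_{\rm ma}(M)=2^{\mathfrak c}$.*

*Proof.* By Theorem 1.1 of [P18], $M_n$ contains a hyperfinite II$_1$ subfactor $R_n$ such that $L^2M_n\ominus L^2R_n$ is a multiple of the coarse $R_n$-bimodule. Write $R_n=\overline\otimes_{k\geq0}R_{n,k}$, with each $R_{n,k}$ a hyperfinite II$_1$ factor. Coarseness gives $R_{n,k}'\cap M_n=\overline\otimes_{l\neq k}R_{n,l}$. It also shows that any sequence in $\mathcal U(R_{n,k})$ tending weakly to $0$ witnesses $R_{n,k}\not\prec_{M_n}R_{n,k}'\cap M_n$.

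The factors $N_s=\Pi_\omega R_{n,\lfloor sn\rfloor}\simeq R^\omega$, for $s\in[0,1)$, commute with one another. Let $(B,\mathcal R)$ be a pair, where $\mathcal R$ is a non-empty set of these factors, and let $x=x^*\in M$. We claim that, at the cost of at most one member of $\mathcal R$, we can enlarge $B$ so that either $x\in B$ or $B\vee\{x\}$ is non-amenable.

*Case 1: $x$ commutes with $B$ and with all members of $\mathcal R$.* Adjoin $x$ to $B$.

*Case 2: $x$ does not commute with some $N\in\mathcal R$.* By Lemma 1.2 of [P13], $x$ lies in a separable subalgebra $P$ that forms a commuting square with $N'\cap M$. Put $P_0=P\cap N'$. Theorem 0.1(a) of [P13] applies to ultraproducts of subalgebras $Q_n\not\prec_{M_n}Q_n'\cap M_n$, and so to $N$. It gives a diffuse abelian $D\subset N$ with
$$P\vee D=P*_{P_0}(P_0\overline\otimes D).$$
By the main theorem of [BH16], an amenable subalgebra $Q\subset Q_1*_{P_0}Q_2$ with $Q\cap Q_1\not\prec_{Q_1}P_0$ is contained in $Q_1$. So if $D\vee\{x\}$ were amenable, we would have $x\in P\cap(P_0\overline\otimes D)=P_0$, which is false. Adjoin $D$ to $B$ and discard $N$.

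*Case 3: $x$ commutes with all members of $\mathcal R$, but not with $B$.* Choose a projection $p\in B$ with $px(1-p)\neq0$, and let $v$ be the polar part of this element. Take $N\in\mathcal R$ and free Haar unitaries $w_1,w_2\in N$. Adjoin $w=w_1p+w_2(1-p)$ to $B$ and discard $N$. Since $v$ commutes with $N$, the projection $e=vv^*$ satisfies $ewe=w_1e$ and $vwv^*=w_2e$. These two elements of $B\vee\{x\}$ generate a copy of $L\mathbb F_2$. This proves the claim.

Now run the induction of Theorem 2.2, using the claim in place of Lemma 2.1. Half of the factors $N_s$ supply the initial symmetries, and the other half form the reserve. The resulting algebras $A_f$ are maximal amenable, hence MASAs. By Lemma 1.3, $2^{\mathfrak c}$ of them are mutually disjoint.

The direct sum of such a disjoint family is maximal amenable in the corresponding amplification of $M$. Indeed, the diagonal corners of an amenable algebra containing it must be the $A_f$. The polar part of a non-zero off-diagonal element would then contradict disjointness. $\square$

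**4.2. U-factors of finite rank.** Take $\kappa=\aleph_1$ and $\rho=1$ in Theorem 3.5. We obtain a U-factor with $\mathrm r(M)=\mathrm r_{\rm ns}(M)=1$. Its amplifications are U-factors (Theorem 1.2 of [HP24]), and $\mathrm r_{\rm ns}(M^t)=1/t$ by [BDIP23]. So $M$ has trivial fundamental group, and every non-negative real number is the rank of a U-factor. The rank therefore distinguishes many U-factors, although it is constant on the ultraproducts of Corollary 2.3.

**4.3. What remains open.** We have not determined the exact set-theoretic strength of the statements in Corollary 3.7. In particular, we do not know whether (ii) can hold when $\aleph_1<\mathfrak c<2^{\aleph_1}$. Also, our proof of Theorem 4.1 does not cover ultraproducts of matrix algebras, although Corollary 2.3 does.
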